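\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,hyperref}
\usepackage[margin=0.9in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}
\newcommand{\la}{\lambda}
\newcommand{\one}{\mathsf{1}}
\newcommand{\two}{\mathsf{2}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\inv}{inv}

\title[A short proof of Hall-Littlewood positivity]
{A short proof of Hall-Littlewood positivity for the stochastic six-vertex model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Matveev's Hall-Littlewood positivity theorem for the
transfer operators of the stochastic six-vertex model. An action of the affine
Hecke algebra on words by non-negative matrices reduces the theorem to a
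computation for one-row partitions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{A positivity problem}
This note gives a new proof of theorem \ref{Main}, due to Matveev \cite{M23}.
When a Hall-Littlewood polynomial is written in terms of the one-row
polynomials $g_r$, minus signs appear. The first example is
\begin{align*}
P_{(1,1)}=\frac{g_1^2-(1-t)g_2}{(1-t)(1-t^2)}.
\end{align*}
The theorem says that all negative terms cancel when the $g_r$ are replaced by
certain commuting matrices $T_r$ coming from the six-vertex model. We explain
this by writing the result as a product of very simple non-negative matrices,
which transpose two adjacent letters of a word or rotate the word.

\subsection{Hall-Littlewood polynomials}
Let $0\le t<1$, and let $\Lambda_n$ be the algebra of real symmetric
polynomials in $y_1,\ldots,y_n$. For a partition
$\la=(\la_1\ge\cdots\ge\la_n\ge0)$ with $m_k$ parts equal to $k$, put
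\begin{align*}
P_\la:=\frac{\Sym(y^\la)}{v_\la},\quad\text{where}\quad
\Sym(f):=\sum_{w\in\mathfrak S_n}w\Big(f\prod_{i<j}\frac{y_i-ty_j}{y_i-y_j}\Big),
\quad v_\la:=\prod_{k\ge0}\prod_{i=1}^{m_k}\frac{1-t^i}{1-t}.
\end{align*}
These polynomials have coefficients in $\mathbb Z[t]$ and form a basis of
$\Lambda_n$, with $P_\emptyset=1$. The polynomials $g_r:=(1-t)P_{(r)}$ with
$1\le r\le n$ freely generate $\Lambda_n$. See \cite[III.1--2]{Mac95}. We use
the notation $g_r$ for $r>n$ as well. If $\la$ has more than $n$ nonzero parts,
then $P_\la:=0$. The conjugate partition is denoted by $\la'$.

\subsection{The six-vertex transfer operator}
Let $V$ have basis $\one,\two$. The operator $R(x)$ on $V\otimes V$ fixes
$\one\otimes\one$ and $\two\otimes\two$, and
\begin{equation}
\label{Rmatrix}
\begin{aligned}
R(x)(\two\otimes\one)&=\frac{1-x}{1-tx}\,\two\otimes\one
 +\frac{(1-t)x}{1-tx}\,\one\otimes\two,\\
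R(x)(\one\otimes\two)&=\frac{1-t}{1-tx}\,\two\otimes\one
 +\frac{t(1-x)}{1-tx}\,\one\otimes\two.
\end{aligned}
\end{equation}
The first factor is the content of a site, and the second is the content of a
horizontal line. The transfer operator $T(\alpha)$ acts on $V^{\otimes n}$ as
follows. The line enters on the left carrying $\one$ and visits the sites
$1,\ldots,n$ in order. At site $i$ we apply $R(\alpha a_i)$. The final content
of the line is discarded, so the right boundary is free. Define $T_r$ by
\begin{align*}
\widetilde T(\alpha):=\Big(\prod_{i=1}^n\frac{1-t\alpha a_i}{1-\alpha a_i}\Big)
T(\alpha)=\Id+\sum_{r\ge1}T_r\alpha^r.
\end{align*}
We treat the $a_i$ as variables and extend scalars to
$\mathbb R[a_1,\ldots,a_n]$. The $T_r$ commute; this is classical, and our
proof will show it again. Hence there is a unique representation $\Theta$ of
$\Lambda_n$ on $V^{\otimes n}$ with $\Theta(g_r)=T_r$ for $1\le r\le n$.

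For $S\subseteq[n]:=\{1,\ldots,n\}$, let $e_S\in V^{\otimes n}$ be the basis
vector with $\one$ at the sites of $S$ and $\two$ elsewhere.

\subsection{The main result}
\begin{theorem}[{\cite[Theorem 1.6]{M23}}]
\label{Main}
Let $0\le t<1$ and let $\la$ be a partition. In the basis $\{e_S\}$, every
entry of $\Theta(P_\la)$ belongs to $\mathbb R_{\ge0}[a_1,\ldots,a_n]$.
\end{theorem}

The only earlier proof that we know is the one in \cite{M23}. It introduces
three more vertex models, two of which have lines labelled by
$\mathbb Z_{\ge0}^2$, and a Yang-Baxter type equation linking them. From this
it derives the Pieri rule, for every $\la$, for a family of non-negative
operators, and identifies them with $\Theta(P_\la)$ by induction on $\la$. The
proof below uses no further vertex models, no Yang-Baxter equation beyond the
braid relation, and no Pieri rule. The six-vertex model enters only in the
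computation for $\la=(r)$. We also obtain a positive formula (theorem
\ref{Formula}), which differs from that of \cite[Theorem 4.1]{M23}.

The tools are known. Lemma \ref{Bernstein} is Bernstein's construction of
commuting elements in the affine Hecke algebra, see \cite{L89}. Lemma
\ref{Spherical} is a form of Macdonald's formula for spherical functions, see
\cite{Mac71}, \cite{NR03}. We prove both. They were used to obtain monomial
expansions of $P_\la$ itself in \cite{S06}, \cite{R06}, \cite{Bh24}, and these
works are the closest to ours in method. For the reading of Hecke generators as
Markov operators, and its relation to vertex models, see \cite{Bu20},
\cite{G20}. A link between transfer operators and affine Hecke algebras is to be
expected from affine Schur-Weyl duality \cite{CP96}. What we add is the choice
of the action and the projection in section \ref{Words}, and their matching with
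the operators $T_r$ in lemma \ref{Key}.

\subsection{Outline}
Section \ref{Hecke} contains the two classical lemmas. Section \ref{Words}
defines the action on words, states the positive formula and deduces theorem
\ref{Main} from it. Section \ref{Proof} proves the formula. From now on
$0<t<1$, except at the end of section \ref{Words}, and $N:=2n$.

\section{Affine Hecke algebra and Hall-Littlewood polynomials}
\label{Hecke}

\subsection{Commuting elements}
Let $\sigma_1,\ldots,\sigma_{N-1},\omega$ be linear operators on a real vector
space $M$ such that
\begin{gather}
\label{HeckeRel}
\sigma_j^2=(1-t)\sigma_j+t,\qquad
\sigma_j\sigma_{j+1}\sigma_j=\sigma_{j+1}\sigma_j\sigma_{j+1},\qquad
\sigma_i\sigma_j=\sigma_j\sigma_i\quad(|i-j|>1),\\
\label{RotationRel}
\omega\sigma_j=\sigma_{j+1}\omega\quad(j\le N-2),\qquad
\omega^2\sigma_{N-1}=\sigma_1\omega^2.
\end{gather}
Each $\sigma_j$ is invertible, with $t\sigma_j^{-1}=\sigma_j-(1-t)$. We do not
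assume that $\omega$ is invertible. For $1\le j\le n$ put
\begin{align*}
B_j:=\omega\sigma_{N-1}\sigma_{N-2}\cdots\sigma_j,\qquad
Y_j:=t^{j-1}(\sigma_1\sigma_2\cdots\sigma_{j-1})^{-1}B_j.
\end{align*}
Thus $Y_1=B_1$ and
\begin{align}
\label{Cross}
\sigma_jY_{j+1}\sigma_j=tY_j.
\end{align}

\begin{lemma}
\label{Bernstein}
\leavevmode
\begin{enumerate}
\item $Y_1\cdots Y_r=t^{\binom r2}B_r^r$ for $1\le r\le n$.
\item The operators $Y_1,\ldots,Y_n$ commute.
\item If $j<n$ and a polynomial $h(y_1,\ldots,y_n)$ is symmetric in
$y_j,y_{j+1}$, then $h(Y)$ commutes with $\sigma_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $n\ge2$. For $i>j$ the braid relations give
$(\sigma_{N-1}\cdots\sigma_j)\sigma_i=\sigma_{i-1}(\sigma_{N-1}\cdots\sigma_j)$,
so $B_j$ commutes with $\sigma_i$. For $i\le j-2$ we have
\begin{align}
\label{Shift}
B_j\sigma_i=\sigma_{i+1}B_j,\qquad
(\sigma_1\cdots\sigma_{j-1})\sigma_i=\sigma_{i+1}(\sigma_1\cdots\sigma_{j-1}).
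\end{align}
Hence $Y_j$ commutes with $\sigma_i$ whenever $i\ne j-1,j$.

(1) By \eqref{Shift},
$B_{r-1}^{r-1}=(B_r\sigma_{r-1})^{r-1}=B_r^{r-1}\sigma_1\cdots\sigma_{r-1}$.
So $B_{r-1}^{r-1}Y_r=t^{r-1}B_r^r$, and the claim follows by induction.

(2) Let $c=\sigma_{N-1}\cdots\sigma_2$, so that $B_2=\omega c$ and
$cB_1=B_1c$. By \eqref{RotationRel}, $\omega B_1=\sigma_1B_2\omega$. Therefore
\begin{align*}
Y_2Y_1=t\sigma_1^{-1}\omega cB_1=t\sigma_1^{-1}\omega B_1c=tB_2^2=Y_1Y_2.
\end{align*}
As $Y_1$ commutes with $Y_2$ and $\sigma_2,\sigma_3,\ldots$, it commutes with
every $Y_j$ by \eqref{Cross}. As $Y_j$ commutes with $Y_1$ and
$\sigma_1,\ldots,\sigma_{j-2}$, it commutes with $Y_2,\ldots,Y_{j-1}$.

(3) It suffices to treat $Y_j+Y_{j+1}$ and $Y_jY_{j+1}$. By \eqref{Cross},
\begin{align*}
\sigma_jY_j=Y_{j+1}\sigma_j+(1-t)Y_j,\qquad
\sigma_jY_{j+1}=Y_j\sigma_j-(1-t)Y_j.
\end{align*}
Adding these settles the sum. For the product,
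$\sigma_jY_{j+1}Y_j=tY_j\sigma_j^{-1}Y_j=Y_jY_{j+1}\sigma_j$.
\end{proof}

\subsection{Replacing $P_\la$ by a monomial}
Let $U\subseteq M$ be the space of vectors fixed by
$\sigma_1,\ldots,\sigma_{n-1}$.

\begin{lemma}
\label{Spherical}
Let $\phi$ be a linear map on $M$ with $\phi\sigma_j=\phi$ for all $j<n$. Then
for $u\in U$ and any partition $\la$ with at most $n$ nonzero parts
\begin{align*}
\phi P_\la(Y)u=\frac{v_\emptyset}{v_\la}\,\phi\,Y_1^{\la_1}\cdots Y_n^{\la_n}u.
\end{align*}
\end{lemma}

\begin{proof}
Let $J$ be the linear span of the polynomials $(y_{j+1}-ty_j)h$, where $j<n$
and $h$ is symmetric in $y_j,y_{j+1}$. The map $f\mapsto\phi f(Y)u$ vanishes on
$J$. Indeed, $\sigma_j$ fixes $u'=h(Y)u$ by lemma \ref{Bernstein}(3), so
$\phi Y_{j+1}u'=\phi\sigma_jY_{j+1}\sigma_ju'=t\phi Y_ju'$. The map $\Sym$ also
vanishes on $J$, because $(y_{j+1}-ty_j)\prod_{i<k}\frac{y_i-ty_k}{y_i-y_k}$ is
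antisymmetric in $y_j,y_{j+1}$.

Suppose a monomial $y^\mu$ has $\mu_j<\mu_{j+1}$. Let $h$ be the sum of
$y^\mu/y_{j+1}$ and its image under $y_j\leftrightarrow y_{j+1}$. Then
$(y_{j+1}-ty_j)h$ is a nonzero multiple of $y^\mu$ plus a combination of
lexicographically larger monomials of the same degree. Repeating this
reduction, we get $P_\la\equiv\sum_\mu c_\mu y^\mu$ modulo $J$, where the sum
is over partitions. Applying $\Sym$ gives
$v_\emptyset P_\la=\sum_\mu c_\mu v_\mu P_\mu$. The $P_\mu$ are linearly
independent, so $P_\la\equiv(v_\emptyset/v_\la)y^\la$ modulo $J$.
\end{proof}

\section{A non-negative action on words}
\label{Words}

\subsection{Transpositions and a rotation}
A \emph{word} is a permutation $w=w_1\cdots w_N$ of the letters $1,\ldots,N$.
Let $M$ be the free $\mathbb R[a_1,\ldots,a_n]$-module spanned by words, and
set $a_i:=0$ for $i>n$. The letters greater than $n$ will account for the free
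right boundary. Write $ws_j$ for $w$ with $w_j$ and $w_{j+1}$ exchanged, and
define
\begin{align*}
\sigma_jw:=\begin{cases}
ws_j,& w_j<w_{j+1},\\
t\cdot ws_j+(1-t)\cdot w,& w_j>w_{j+1},
\end{cases}
\qquad
\omega w:=t^{1-w_N}a_{w_N}\cdot w_Nw_1\cdots w_{N-1}.
\end{align*}
The $\sigma_j$ are the right multiplications by the generators of the Hecke
algebra of $\mathfrak S_N$, written in its standard basis
\cite[\S\S7.1--7.2]{H90}. So they satisfy \eqref{HeckeRel}. Relations
\eqref{RotationRel} hold because the scalar in $\omega w$ depends only on
$w_N$, and the scalar in $\omega^2w$ is symmetric in $w_{N-1},w_N$. Thus
section \ref{Hecke} applies.

\subsection{From words to subsets}
Define $\phi:M\to V^{\otimes n}$ by
\begin{align*}
\phi w:=(t;t)_{n-|S(w)|}\,e_{S(w)},\qquad\text{where}\quad
S(w):=\{w_1,\ldots,w_n\}\cap[n],\quad (t;t)_k:=\prod_{i=1}^k(1-t^i).
\end{align*}
Then $\phi\sigma_j=\phi$ for $j<n$. Every $S\subseteq[n]$ equals $S(w)$ for
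some $w$. Put
\begin{align*}
u_S:=\frac1{Z_S}\sum_{w:\ S(w)=S}t^{-\inv(w)}\,w,
\end{align*}
where $\inv(w)$ is the number of inversions and the number $Z_S>0$ is chosen so
that $\phi u_S=e_S$. If $w_j<w_{j+1}$, then $\sigma_j$ fixes $t\cdot w+ws_j$.
Hence $u_S\in U$.

\begin{theorem}
\label{Formula}
For $0<t<1$, any $S\subseteq[n]$ and any partition $\la$ with $\la_1'\le n$,
\begin{align}
\label{PositiveFormula}
\Theta(P_\la)e_S=\frac{v_\emptyset}{v_\la}\;\phi\,
\Big(\prod_{k=1}^{\la_1}t^{\binom{\la'_k}{2}}
\big(\omega\sigma_{N-1}\cdots\sigma_{\la'_k}\big)^{\la'_k}\Big)u_S.
\end{align}
\end{theorem}

\begin{proof}[Deduction of theorem \ref{Main}]
If $\la_1'>n$, then $P_\la=0$, so let $\la_1'\le n$. All entries of $\phi$,
$\omega$, $\sigma_j$ and $u_S$ lie in $\mathbb R_{\ge0}[a_1,\ldots,a_n]$. So
\eqref{PositiveFormula} gives the theorem for $0<t<1$.

For every $t\in[0,1)$ the products of $g_1,\ldots,g_n$ of total degree $|\la|$
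form a basis of that graded component of $\Lambda_n$. By Cramer's rule, the
coordinates of $P_\la$ in this basis are continuous in $t$. The entries of
$T_r$ are polynomials in $t,a_1,\ldots,a_n$. Hence the coefficients of the
entries of $\Theta(P_\la)$ are continuous on $[0,1)$, and the case $t=0$
follows.
\end{proof}

\section{Proof of the main result}
\label{Proof}

We compute $T_r$ first on subsets and then on words. In both computations each
of the numbers $1,\ldots,N$ is \emph{marked} independently with probability
$1-t$.

\begin{definition}
Let $1\le i<b\le n+1$. \emph{Insertion of $i$ with barrier $b$} turns
$S\subseteq[n]$ into the following random set $S'$. If $i\in S$, then $S'=S$.
Otherwise add $i$ to $S$, and remove the least marked element of $S$ lying
strictly between $i$ and $b$. If there is no such element, remove $b$ instead
(which does nothing when $b\notin S$). Put
\begin{align*}
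D_{i,b}\,e_S:=(1-t)\,\E[e_{S'}],\qquad D_{i,i}:=\Id.
\end{align*}
\end{definition}

For $b=n+1$ this insertion is a jump of the $t$-PushTASEP, cf.\ \cite{AMW24}.
At $t=0$ it becomes the plactic action on subsets considered in \cite{M23}.

\begin{lemma}
\label{Row}
For $r\ge1$,
\begin{align*}
T_r=\sum_{1\le i_1\le\cdots\le i_r\le n}a_{i_1}\cdots a_{i_r}\,
D_{i_1,i_2}D_{i_2,i_3}\cdots D_{i_r,n+1}.
\end{align*}
\end{lemma}

\begin{proof}
By \eqref{Rmatrix},
\begin{align*}
\frac{1-tx}{1-x}R(x)=R(0)+\frac{x}{1-x}\,(1-t)R(1).
\end{align*}
The operator $R(1)$ always exchanges the contents of the site and the line. We
realize $R(0)$ by exchanging them exactly when the site holds $\one$, the line
holds $\two$, and the site is marked. For $I\subseteq[n]$ let $F_I$ be the
transfer operator with $(1-t)R(1)$ at the sites of $I$ and $R(0)$ elsewhere.
Then $F_\emptyset=\Id$ and
\begin{align}
\label{Expansion}
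\widetilde T(\alpha)=\sum_{I\subseteq[n]}F_I\prod_{i\in I}
\frac{\alpha a_i}{1-\alpha a_i}.
\end{align}

Let $i<b=\min(I\cup\{n+1\})$, and compare $F_I$ with $F_{I\cup\{i\}}$ on the
same input and with the same marks. Under $F_I$ the sites to the left of $b$
are unchanged, their marks play no role, and site $b$ (if $b\le n$) receives
$\one$. Under $F_{I\cup\{i\}}$ site $i$ receives $\one$. If it held $\one$, the
two outputs coincide. If it held $\two$, this $\two$ is dropped at the first
marked site between $i$ and $b$ that holds $\one$. Failing that, it is dropped
at $b$, or exits if $b=n+1$. To the right of $b$ the outputs agree, since in
both cases the line leaves $b$ with the old content of $b$. Hence
$F_{I\cup\{i\}}=D_{i,b}F_I$. Iterate this and expand the geometric series in
\eqref{Expansion}, using $D_{i,i}=\Id$ for repeated indices.
\end{proof}

\begin{lemma}
\label{Key}
Let $K:=\sum_{j=1}^n(1-t)t^{j-1}B_j$. Then $\phi Y_1^{r-1}K=T_r\phi$ for all
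$r\ge1$.
\end{lemma}

\begin{proof}
For $i\in[n]$ put $\phi_iw:=\phi w$ if $w_1=i$, and $\phi_iw:=0$ otherwise. We
claim that
\begin{align}
\label{StepY}
\phi_iY_1w&=a_i\sum_{b=i}^nD_{i,b}\,\phi_bw
 &&\text{for every word $w$ with $w_1\le n$},\\
\label{StepK}
\phi_iKw&=a_iD_{i,n+1}\,\phi w&&\text{for every word $w$}.
\end{align}
The image of $\omega$, and hence those of $Y_1$ and $K$, involve only words
with $w_1\le n$. On such words $\phi=\sum_i\phi_i$. So applying \eqref{StepY}
$r-1$ times and then \eqref{StepK} produces the sum in lemma \ref{Row}. It
remains to prove the claim.

Fix $w$ and let $S=S(w)$. Let $j$ be the position of the leftmost marked letter
of $w$, with $j=\infty$ if there is none. If $j\le n$, move this letter to the
right by adjacent transpositions. Whenever the moving letter meets a smaller
marked letter, it stops, and that letter moves on instead. Let $w^*$ be the
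word obtained when the right end is reached. Each step consults a new mark and
follows the rule defining $\sigma_j,\sigma_{j+1},\ldots$ in turn. So
$\E[\omega w^*\mid j]=B_jw$. A given position $j$ has probability
$(1-t)t^{j-1}$, and therefore
\begin{align*}
Y_1w=\E[\omega w^*\mid j=1],\qquad Kw=\E[\mathbf 1_{j\le n}\,\omega w^*].
\end{align*}

Let $i$ be the least marked letter, and $m$ the least marked letter among
$w_1,\ldots,w_n$. The moving letter is always the least marked letter met so
far. So $w^*$ ends with $i$, and its first $n-1$ letters form the set
$\{w_1,\ldots,w_n\}\setminus\{m\}$. Thus $\omega w^*=0$ if $i>n$, and otherwise
\begin{align}
\label{Outcome}
\omega w^*=t^{1-i}a_i\cdot w',\qquad\text{where}\quad w'_1=i,\quad
S(w')=(S\setminus\{m\})\cup\{i\}.
\end{align}
Note that $m=i$ if $i\in S$, and that fixing the value of $i$ puts no condition
on the marks of larger letters.

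To prove \eqref{StepY}, condition on $b=w_1\le n$ being marked. Then
$i\le m\le b$, so $m\in S$ and $|S(w')|=|S|$. The value $i=b$ has probability
$t^{b-1}$ and gives $S(w')=S$. A value $i<b$ has probability $(1-t)t^{i-1}$,
and then $S(w')$ results from inserting $i$ into $S$ with barrier $b$. The
powers of $t$ cancel against \eqref{Outcome}, which gives \eqref{StepY}.

To prove \eqref{StepK}, fix the value $i\le n$, which has probability
$(1-t)t^{i-1}$. Fix also the marks on $[n]$. Let $S'$ result from inserting $i$
into $S$ with barrier $n+1$, and let $k=n-|S|$. If $S$ has a marked element,
then $j\le n$ and $m\in S$, so $\phi w'=(t;t)_k\,e_{S'}$. If it has none, then
$j\le n$ exactly when one of the $k$ letters greater than $n$ among
$w_1,\ldots,w_n$ is marked. This has probability $1-t^k$, and then
$S(w')=S\cup\{i\}=S'$ and $\phi w'=(t;t)_{k-1}\,e_{S'}$. In both cases the
conditional mean of $\mathbf 1_{j\le n}\,\phi w'$ is $(t;t)_k\,e_{S'}$. Since
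$\phi w=(t;t)_k\,e_S$, this gives \eqref{StepK}.
\end{proof}

\begin{proof}[Proof of theorem \ref{Formula}]
Let $u\in U$. For $j\le n$ we have $B_j=B_n\sigma_{n-1}\cdots\sigma_j$, so the
vectors $B_ju$ are all equal and $Ku=(1-t^n)Y_1u$. Since
$v_\emptyset/v_{(r)}=(1-t^n)/(1-t)$, lemmas \ref{Spherical} and \ref{Key} give
\begin{align*}
\phi\,g_r(Y)u=(1-t^n)\,\phi Y_1^ru=\phi Y_1^{r-1}Ku=T_r\,\phi u
\qquad(r\ge1).
\end{align*}
By lemma \ref{Bernstein}(3) each $g_r(Y)$ preserves $U$, so we can iterate:
\begin{align*}
\phi\,(g_{r_1}\cdots g_{r_p})(Y)\,u_S=T_{r_1}\cdots T_{r_p}e_S.
\end{align*}
In particular the $T_r$ commute (also at $t=0$, by continuity), and
$\Theta(f)e_S=\phi f(Y)u_S$ for all $f\in\Lambda_n$. Take $f=P_\la$ and apply
lemma \ref{Spherical}:
\begin{align*}
\Theta(P_\la)e_S=\frac{v_\emptyset}{v_\la}\,\phi\,Y_1^{\la_1}\cdots Y_n^{\la_n}u_S
=\frac{v_\emptyset}{v_\la}\,\phi\,
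\Big(\prod_{k=1}^{\la_1}Y_1\cdots Y_{\la'_k}\Big)u_S.
\end{align*}
By lemma \ref{Bernstein}(1) this is \eqref{PositiveFormula}.
\end{proof}

\end{document}
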